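\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.25in,9in},centering]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\sffamily Theorem}[section]
\newtheorem{proposition}[theorem]{\sffamily Proposition}
\newtheorem{lemma}[theorem]{\sffamily Lemma}
\newtheorem{corollary}[theorem]{\sffamily Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sffamily Definition}
\newtheorem{remark}[theorem]{\sffamily Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\title{Long-Time Quasi-Optimality of Reduced Basis Methods\\ for Hamiltonian Systems}
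\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No reduced basis of dimension $n$ is more accurate than the Kolmogorov $n$-width of the solution set. For Hamiltonian systems, the known estimates in the opposite direction lose a factor that grows with the length $T$ of the time interval and with the norm $\Lambda$ of the operator. We determine the true loss for linear systems. If the parameter enters through the initial data, there is none: from any $n$-dimensional space we construct a space of dimension $O(n)$ on which the symplectic Galerkin error is at most $44$ times the mean distance of the solution from the original space. This holds for all initial data of systems of wave or Schr\"odinger type, whatever $T$, $\Lambda$ and the full dimension. For an arbitrary quadratic Hamiltonian, the constant depends only on the amplification of the exact flow. For nonlinear systems with an invariant measure, the construction gives quasi-optimal linear surrogates. If the operator depends on the parameter, we show that Galerkin projection can lose a factor $\sqrt{\Lambda T}$ on every basis, static or dynamical. A randomly penalized reduced Hamiltonian attains this factor, whereas plain projection on a given basis can lose $\Lambda T$.
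\end{abstract}

\noindent\textbf{MSC 2020.} 37N30, 65P10, 41A46, 65M15.

\noindent\textbf{Keywords.} Hamiltonian dynamics, reduced basis methods, Kolmogorov width, symplectic Galerkin projection, long-time error estimates.

\section{Introduction}
Reduced models of conservative processes are usually run over many periods of oscillation. This is the main reason to preserve their Hamiltonian structure, which keeps the reduced dynamics from gaining or losing energy. Conservation does not imply accuracy, however, and it is natural to ask how good a structure-preserving reduced model can be on a long time interval.

We study this question for the following problem. Let $J\in\R^{2N\times2N}$ be the canonical symplectic matrix and $\Gamma$ a set of parameters. For $\eta\in\Gamma$, a symmetric matrix $A(\eta)$ and an initial datum $u_0(\eta)$, let $u(\cdot,\eta)$ solve
\begin{equation}\label{eq:full}
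\dot u(t,\eta)=JA(\eta)\,u(t,\eta),\qquad u(0,\eta)=u_0(\eta),\qquad t\in[0,T].
\end{equation}
The benchmark for a reduced basis of dimension $n$ is the Kolmogorov width
\[
d_n(\Mcal):=\inf_{\dim V\le n}\ \sup_{x\in\Mcal}\dist(x,V),\qquad \Mcal:=\{u(t,\eta):\ t\in[0,T],\ \eta\in\Gamma\}.
\]
For coercive elliptic problems, C\'ea's lemma shows that Galerkin projection attains this benchmark up to a constant. We look for a counterpart for \eqref{eq:full} whose constant depends neither on $T$ nor on $\Lambda=\sup_\eta\norm{JA(\eta)}$. For discretized wave problems, $\Lambda T$ is very large and diverges under mesh refinement.

Symplectic reduced basis methods with a global basis were introduced in \cite{PM16,AH17}. Their limited efficiency on wave problems is commonly attributed to slowly decaying widths \cite{GU19,HPU26}. This led Pagliantini \cite{Pag21} to evolve the symplectic basis in time, in the manner of dynamical low-rank approximation \cite{KL07}. The available error analysis does not show that the width is the only obstacle. For global bases it involves Gronwall factors, the operator norm, or projection errors of time derivatives accumulated over $[0,T]$ \cite{KV01,Lub05,GPU20,GT25}. The estimate in \cite[Section 4.3]{Pag21}, based on \cite{FL18}, grows exponentially in $T$ at a rate containing the inverse of the smallest retained singular value. Recent low-rank integrators achieve near-optimal ranks \cite{BDS25,DSZ26}, but they truncate the solution and do not define reduced Hamiltonian systems. Ultraweak space-time methods are quasi-optimal \cite{HPSU22}, but they approximate entire trajectories in space-time trial spaces.

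In this work we show that the answer depends on how the parameter enters \eqref{eq:full}. Suppose first that $A$ is fixed and that the system is of wave or Schr\"odinger type. Given \emph{any} space $V$ of dimension $n$, we construct a space of dimension $O(n)$ on which the symplectic Galerkin solution $v$ satisfies, for all initial data,
\begin{equation}\label{eq:main}
\max_{0\le t\le T}\norm{u(t)-v(t)}\le\frac{44}{T}\int_0^T\dist(u(t),V)\,dt .
\end{equation}
This is Theorem~\ref{thm:main}. The best symplectic reduced models therefore attain the Kolmogorov width on arbitrarily long intervals, up to absolute constants in error and dimension. The space $V$ itself may be useless for Galerkin projection. The new space is obtained by averaging the projection onto $V$ along the flow and keeping the dominant eigenvectors. We extend the result to all quadratic Hamiltonians (Theorem~\ref{thm:general}) and, through the Koopman group, to linear surrogates of nonlinear flows with an invariant measure (Theorem~\ref{thm:koopman}).

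When the operator depends on the parameter, \eqref{eq:main} fails for every common basis. The unavoidable loss is $\sqrt{\Lambda T}$, even if the basis may move arbitrarily in time, as in \cite{Pag21} (Theorem~\ref{thm:lower}). For systems of Schr\"odinger type we attain this factor by adding to the reduced Hamiltonian a random multiple of the squared residual (Theorem~\ref{thm:random}). A basis with approximation error $\eps$ then remains useful up to times of order $\eps^{-2}/\Lambda$, instead of $\eps^{-1}/\Lambda$.

The closest results to \eqref{eq:main} that we know come from other settings. For asymptotically stable systems, Hankel singular values govern both the error of optimal reduced models \cite{Glo84} and the Kolmogorov widths \cite{UG19}. That theory relies on decay in time. The Gram matrix of a single conservative trajectory is a Toeplitz matrix, and \cite{KLMMS23} gives near-optimal low-rank Toeplitz approximations with logarithmic factors in the rank. Our proofs borrow three ideas: counting eigenvalues near one by a trace, as in the theory of time and band limiting \cite{Lan67}; the half-order gain of residual stabilization \cite{JNP84}; and the representation of a dissipative flow as a Cauchy average of unitary flows \cite{ALL23}.

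Section~\ref{sec:setting} recalls symplectic Galerkin projection, and Section~\ref{sec:average} develops the averaging construction. Global bases are treated in Section~\ref{sec:global}. Parameter-dependent operators and dynamical bases are the subject of Section~\ref{sec:dynamical}. Open questions are collected in Section~\ref{sec:conclusions}.

\section{Hamiltonian dynamics on reduced spaces}\label{sec:setting}
We omit $\eta$ when it is fixed, and write $\Acal:=JA$ and $S(t):=e^{t\Acal}$. The letter $C$ denotes absolute constants. A subspace $W\subset\R^{2N}$ is \emph{symplectic} if $\omega(x,y):=x^\top Jy$ is nondegenerate on it. We then denote by $\Pi_W$ the projection onto $W$ along its $\omega$-orthogonal complement. A $J$-invariant subspace is symplectic, it has an orthosymplectic basis, and its $\Pi_W$ is the Euclidean orthogonal projection.

\begin{definition}
A \emph{symplectic Galerkin solution} on a symplectic subspace $W$ is a curve $v$ in $W$ such that $\dot v=\Pi_W\Acal v$.
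\end{definition}

This equation is the Hamiltonian system on $(W,\omega)$ generated by the restriction of $\frac12x^\top Ax$. In particular, it conserves $v^\top Av$. In two classes of problems, the full and the reduced flow conserve the same norm.
\begin{itemize}
\item[(S)] \emph{Schr\"odinger type:} $AJ=JA$. We identify $\R^{2N}$ with $\C^N$ so that $J$ acts as $-i$. Then $A$ acts as a Hermitian matrix $H$, and $\dot u=-iHu$. We use the Euclidean norm, complex subspaces and complex dimensions.
\item[(W)] \emph{Wave type:} $A$ is positive definite. We use the energy norm $\norm{x}=(x^\top Ax)^{1/2}$ and real dimensions.
\end{itemize}
Unless stated otherwise, $v(0)$ is the orthogonal projection of $u_0$ onto $W$ in the chosen norm. Errors are estimated by comparison with a curve in $W$.

\begin{lemma}\label{lem:compare}
Let $W$ be a finite-dimensional subspace of a Hilbert space $X$, and let $u\in C([0,T];X)$. Let $\Acal_W$ be a linear map on $W$ with $\norm{e^{t\Acal_W}}\le c$ for $t\in[0,T]$. Set $v(t)=e^{t\Acal_W}v(0)$, where $v(0)$ is the orthogonal projection of $u(0)$. Then, for every $y\in C^1([0,T];W)$,
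\[
\max_{[0,T]}\norm{u-v}\le(1+c)\max_{[0,T]}\norm{u-y}+c\int_0^T\norm{\dot y-\Acal_Wy}\,dt .
\]
\end{lemma}
\begin{proof}
Apply Duhamel's formula to $y-v$ and use $\norm{y(0)-v(0)}\le\norm{y(0)-u(0)}$.
\end{proof}

\begin{remark}\label{rem:resonance}
In case (S), suppose that $\norm H\le\Lambda$ and $\dist(u(t),V)\le\eps$ on $[0,T]$. Taking $W=V$ and $y=\Pi_Vu$ gives the classical bound $(2+\Lambda T)\eps$. Its order is sharp. In $\C^3$ let $H=\Lambda(e_2e_3^*+e_3e_2^*)$ and $u\equiv e_1$. Let $V=\spn\{a,e_3\}$ with $a=\sqrt{1-\eps^2}\,e_1+\eps e_2$. Then $\dist(u,V)=\eps$, while
\[
v(t)=\sqrt{1-\eps^2}\,\big(\cos(\eps\Lambda t)\,a-i\sin(\eps\Lambda t)\,e_3\big)
\]
is orthogonal to $u$ at time $\pi/(2\eps\Lambda)$. The reduced model conserves norm and energy, but it resonates with a spurious mode.
\end{remark}

\section{Time averages of orthogonal projections}\label{sec:average}
We now show that a solution that stays close to a low-dimensional space can be approximated, in a space of comparable dimension, by a curve with a \emph{small residual}. We use the filter
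\[
h(k):=\begin{cases}2k-k^3,&|k|\le1,\\ 1/k,&|k|>1,\end{cases}\qquad h_\delta(k):=\delta^{-1}h(k/\delta),\qquad 0<\delta<1 .
\]
Direct computation gives
\begin{equation}\label{eq:filter}
1-k\,h_\delta(k)=(1-k^2/\delta^2)_+^2,\qquad |h_\delta|\le1.1\,\delta^{-1}.
\end{equation}
The next lemma is a standard Fourier estimate for functions of operators.

\begin{lemma}\label{lem:filter}
If $t\mapsto K(t)$ is a norm-$C^1$ family of bounded self-adjoint operators, then so is $h_\delta(K(t))$, and its derivative has norm at most $3.25\,\delta^{-2}\norm{\dot K(t)}$. If $K$ is a symmetric matrix and $Z$ is any square matrix of the same size, then $\norm{[h_\delta(K),Z]}\le3.25\,\delta^{-2}\norm{[K,Z]}$.
\end{lemma}
\begin{proof}
By scaling we may treat $h$ instead of $h_\delta$, and real spaces may be complexified. The function $h'$ is continuous, with $\norm{h'}_{L^2}^2=64/15$ and $\norm{h''}_{L^2}^2=128/5$. Write $h'(k)=\int e^{ik\xi}m(\xi)\,d\xi$. The Cauchy--Schwarz inequality with weight $b^2+\xi^2$, optimized in $b$, and Plancherel's identity give
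\[
\norm m_{L^1}\le\big(\norm{h'}_{L^2}\norm{h''}_{L^2}\big)^{1/2}<3.25 .
\]
We have $h(K)=\int(i\xi)^{-1}(e^{i\xi K}-I)\,m(\xi)\,d\xi$ and
\[
\frac{d}{dt}e^{i\xi K}=i\xi\int_0^1e^{i\theta\xi K}\,\dot K\,e^{i(1-\theta)\xi K}\,d\theta .
\]
The first claim follows by dominated convergence. The same formula, with $[K,Z]$ in place of $\dot K$, represents $[e^{i\xi K},Z]$ and proves the second claim.
\end{proof}

In the rest of this section, $X$ is a real or complex Hilbert space and $S(t)=e^{t\Acal}$ is a strongly continuous group of linear isometries of $X$. The generator $\Acal$ may be unbounded. Let $P$ be the orthogonal projection onto an $n$-dimensional subspace $V$, and let $Q=I-P$. For $\tau>0$ define
\begin{equation}\label{eq:M}
M:=\frac1\tau\int_0^\tau S(-s)\,P\,S(s)\,ds .
\end{equation}

\begin{proposition}\label{prop:core}
Let $W_0$ be the span of the eigenvectors of $M$ with eigenvalue greater than $1-\delta$. Then $\dim W_0\le n/(1-\delta)$, and $W_0$ lies in the domain of $\Acal$. For every $u_0\in X$ and $u(t)=S(t)u_0$, there is $y\in C^1(\R;W_0)$ such that, for all $T>0$,
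\begin{equation}\label{eq:core}
2\max_{[0,T]}\norm{u-y}+\int_0^T\norm{\dot y-\Acal y}\,dt
\le\Big(\frac{3.25}{\delta^2}+\frac{4.4}{\delta}\Big)\frac1\tau\int_0^{T+\tau}\dist(u(t),V)\,dt .
\end{equation}
\end{proposition}
\begin{proof}
As an average of orthogonal projections of rank $n$, the operator $M$ satisfies $0\le M\le I$ and $\tr M=n$. This bounds the dimension of $W_0$. Define
\[
K:=I-M,\qquad Y:=I-h_\delta(K)K,\qquad y(t):=Yu(t).
\]
By \eqref{eq:filter}, the range of $Y$ is $W_0$.

We first establish regularity. The family $Q(s):=S(-s)QS(s)$ is norm continuous because $P$ has finite rank. Hence
\[
K(t):=S(-t)KS(t)=\frac1\tau\int_t^{t+\tau}Q(s)\,ds
\]
is norm-$C^1$, with $\dot K(t)=\tau^{-1}(Q(t+\tau)-Q(t))$. A difference of two orthogonal projections has norm at most one, so $\norm{\dot K(t)}\le1/\tau$. By Lemma~\ref{lem:filter},
\[
Y(t):=S(-t)YS(t)=I-h_\delta(K(t))K(t)
\]
is norm-$C^1$ as well. If $x$ lies in the domain of $\Acal$, then $S(t)Yx=Y(-t)S(t)x$ is differentiable, so $Yx$ lies in the domain too. Since the domain is dense and $Y$ has finite rank, the domain contains all of $W_0$. Differentiating $y(t)=S(t)Y(t)u_0$ now gives
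\begin{equation}\label{eq:residual}
\dot y(t)-\Acal y(t)=S(t)\,\dot Y(t)\,u_0 .
\end{equation}

Let $d(t):=\dist(u(t),V)=\norm{Q(t)u_0}$ and $\bar d(t):=\tau^{-1}\int_t^{t+\tau}d(s)\,ds$. The key point is that both $K(t)$ and $\dot K(t)$ are small on $u_0$:
\[
\norm{K(t)u_0}\le\bar d(t),\qquad\norm{\dot K(t)u_0}\le\frac{d(t)+d(t+\tau)}{\tau}.
\]
The first bound and \eqref{eq:filter} give $\norm{u(t)-y(t)}\le1.1\,\delta^{-1}\bar d(t)$. Moreover,
\[
\dot Y(t)u_0=-\Big(\frac d{dt}h_\delta(K(t))\Big)K(t)u_0-h_\delta(K(t))\,\dot K(t)u_0 .
\]
By \eqref{eq:residual} and Lemma~\ref{lem:filter}, this implies
\[
\norm{\dot y(t)-\Acal y(t)}\le\frac{3.25}{\delta^2\tau}\,\bar d(t)+\frac{1.1}{\delta\tau}\big(d(t)+d(t+\tau)\big).
\]
Put $D:=\int_0^{T+\tau}d(t)\,dt$. On $[0,T]$ we have $\bar d\le D/\tau$, and each of the functions $\bar d$, $d$ and $d(\cdot+\tau)$ has integral at most $D$. Adding the contributions yields \eqref{eq:core}.
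\end{proof}

The right-hand side of \eqref{eq:core} involves times beyond $T$. These can be removed by doubling the dimension.

\begin{corollary}\label{cor:core}
For every $T>0$ and every $n$-dimensional $V\subset X$, there is a subspace $W_0$ of the domain of $\Acal$ with $\dim W_0\le4n$ and the following property. For every $u(t)=S(t)u_0$ there is $y\in C^1(\R;W_0)$ with
\[
2\max_{[0,T]}\norm{u-y}+\int_0^T\norm{\dot y-\Acal y}\,dt\le\frac{44}{T}\int_0^T\dist(u(t),V)\,dt .
\]
\end{corollary}
\begin{proof}
Let $V':=V+S(T)V$. Both $\dist(u(t),V')$ and $\dist(u(t+T),V')$ are at most $\dist(u(t),V)$. Apply Proposition~\ref{prop:core} to $V'$ with $\tau=T$ and $\delta=1/2$. The resulting constant is $2(13+8.8)<44$.
\end{proof}

\section{Quasi-optimal global reduced bases}\label{sec:global}

\subsection{Systems of Schr\"odinger and wave type}

\begin{theorem}\label{thm:main}
Let $T>0$, and let $V$ be any subspace of dimension $n$.
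\begin{itemize}
\item[(i)] In case {\rm(S)} there is a complex subspace $W_*$ of dimension at most $4n$ such that \eqref{eq:main} holds on every complex subspace $W\supset W_*$.
\item[(ii)] In case {\rm(W)} there is a $J$-invariant subspace $W_*$ of dimension at most $16n$ such that \eqref{eq:main} holds, in the energy norm, on every symplectic subspace $W\supset W_*$.
\end{itemize}
In both cases $W_*$ depends only on $A$, $V$ and $T$, and the estimate holds for all initial data.
\end{theorem}
\begin{proof}
In both cases $S(t)$ is a group of isometries. Let $W_0$ and $y$ be given by Corollary~\ref{cor:core}. We apply Lemma~\ref{lem:compare} to $\Acal_W=\Pi_W\Acal|_W$. Since the reduced flow conserves the norm, we may take $c=1$. It remains to check that
\begin{equation}\label{eq:projres}
\norm{\dot y-\Acal_Wy}\le\norm{\dot y-\Acal y}.
\end{equation}
In case (S), take $W_*=W_0$. Then $\dot y-\Acal_Wy=\Pi_W(\dot y-\Acal y)$, and $\Pi_W$ is an orthogonal projection.

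In case (W), the projection $\Pi_W$ can have a large energy norm. We therefore set $W_1=W_0+\Acal W_0$ and $W_*=W_1+JW_1$. Then $\Acal y\in W$, so that $\Acal_Wy=\Acal y$ and \eqref{eq:projres} is an equality.
\end{proof}

\begin{remark}
The operator \eqref{eq:M} is the covariance of the backward trajectories that start at an orthonormal basis of the given space. Thus $W_0$ is obtained from $O(n)$ solutions of the full model and one proper orthogonal decomposition (POD). If $V$ is itself the POD space of a set of trajectories, then \eqref{eq:main} and Jensen's inequality bound the mean square reduced error, at every time, by $44^2$ times the mean square POD truncation error.

In case (S) the oversampling can be made arbitrarily small if $V$ is accurate slightly beyond $T$. Proposition~\ref{prop:core} gives a space of dimension at most $n/(1-\delta)$ with error at most $8\delta^{-2}\tau^{-1}\int_0^{T+\tau}\dist(u,V)\,dt$.
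\end{remark}

For parametric problems we obtain the following consequence, stated in case (S).

\begin{corollary}\label{cor:width}
Let $\Mcal\subset\C^N$ be the solution set of \eqref{eq:full}, assumed bounded.
\begin{itemize}
\item[(i)] If $H$ does not depend on $\eta$, there is one space of dimension at most $4n$ on which the Galerkin error is at most $44\,d_n(\Mcal)$, for all $t\in[0,T]$ and $\eta\in\Gamma$.
\item[(ii)] For arbitrary $H(\eta)$, there are a single matrix $\Phi\in\C^{N\times 5n}$, Hermitian matrices $\widehat H(\eta)\in\C^{5n\times5n}$ and vectors $z_0(\eta)$ such that, for all $t\in[0,T]$ and $\eta\in\Gamma$,
\[
\norm{u(t,\eta)-\Phi\, e^{-it\widehat H(\eta)}z_0(\eta)}\le45\,d_n(\Mcal).
\]
\end{itemize}
\end{corollary}
\begin{proof}
Let $V$ attain $d_n(\Mcal)$. Part (i) is then Theorem~\ref{thm:main}(i).

For (ii), let $U$ be an orthonormal basis of $V$, and put $Q=I-UU^*$ and $\Phi=[\,U\,|\,0\,]$. For each $\eta$ take the space $W=W_*$ of Theorem~\ref{thm:main}(i), its Galerkin solution $v$, and a linear isometry $R:QW\to\C^{4n}$. The map $\iota w=(U^*w,RQw)$ embeds $W$ isometrically in $\C^{5n}$. Put $\widehat H=\iota\,\Pi_WH\,\iota^*$ and $z_0=\iota v(0)$. Then $\Phi e^{-it\widehat H}z_0=UU^*v(t)$, and $\norm{u-UU^*v}\le\norm{Qu}+\norm{u-v}$.
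\end{proof}

Part (ii) shows that the Hamiltonian structure as such never costs more than a constant. The matrices $\widehat H(\eta)$ are not Galerkin projections onto a common basis, however, and they may be expensive to evaluate. We return to this point in Section~\ref{sec:dynamical}.

\subsection{Arbitrary quadratic Hamiltonians}
If $A$ is indefinite, the exact flow may grow, and there need not be a conserved norm. We use the Euclidean norm and measure the growth by
\[
\kappa:=\max_{0\le t\le T}\norm{S(t)}.
\]

\begin{theorem}\label{thm:general}
Let $A$ be any symmetric matrix and $V\subset\R^{2N}$ any subspace of dimension $n$. There is a symplectic subspace $W$ of dimension at most $20n$ such that, for all $u_0$, the symplectic Galerkin solution with $v(0)=\Pi_Wu_0$ satisfies
\[
\max_{[0,T]}\norm{u-v}\le\frac{C\kappa^5}{T}\int_0^T\dist(u(t),V)\,dt .
\]
\end{theorem}
\begin{proof}
Let $a:=2(1+\log\kappa)/T$. Symplectic Galerkin projection is invariant under linear symplectic changes of coordinates. By Lemma~\ref{lem:metric} in the Appendix, we may therefore assume that
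\begin{equation}\label{eq:nearskew}
e^{-a|t|}I\le S(t)^\top S(t)\le e^{a|t|}I,\qquad\norm{\Acal+\Acal^\top}\le a,
\end{equation}
at the price of a factor $2\kappa^3$ in the final estimate.

Set $\tau=1/(4a)$, so that $\tau\le T/8$. Let $P=I-Q$ be the orthogonal projection onto $V'=V+S(\tau)V$. Define $d$, $\bar d$ and $D$ as in the proof of Proposition~\ref{prop:core}, relative to $V'$. For $t\in[T,T+\tau]$ we have $d(t)\le e^{1/8}\dist(u(t-\tau),V)$. Hence $D\le3\int_0^T\dist(u,V)\,dt$. Put
\[
K:=\frac1\tau\int_0^\tau S(s)^\top QS(s)\,ds,\qquad M:=\frac1\tau\int_0^\tau S(s)^\top PS(s)\,ds,
\]
and let $W_0$ be the span of the eigenvectors of $K$ with eigenvalue less than $1/2$. By \eqref{eq:nearskew}, we have $K+M\ge e^{-1/4}I$ and $\tr M\le2ne^{1/4}$. Therefore
\[
\dim W_0\le\frac{2ne^{1/4}}{e^{-1/4}-1/2}\le10n .
\]
The curve $y:=u-h_{1/2}(K)Ku$ lies in $W_0$, and
\[
\dot y-\Acal y=-[h_{1/2}(K),\Acal]\,Ku-h_{1/2}(K)\,[K,\Acal]\,u .
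\]
Integrating the derivative of $S(s)^\top QS(s)$ over $[0,\tau]$ shows that
\[
[K,\Acal]=\tau^{-1}\big(S(\tau)^\top QS(\tau)-Q\big)-(\Acal+\Acal^\top)K .
\]
It follows that
\[
\norm{Ku(t)}\le C\bar d(t),\qquad\norm{[K,\Acal]}\le\frac C\tau,\qquad\norm{[K,\Acal]u(t)}\le\frac C\tau\big(d(t)+d(t+\tau)+\bar d(t)\big).
\]
Lemma~\ref{lem:filter} then gives $\max_{[0,T]}\norm{u-y}+\int_0^T\norm{\dot y-\Acal y}\,dt\le CD/\tau$.

Take $W=W_0+JW_0$. The projection $\Pi_W$ is orthogonal, so \eqref{eq:projres} holds. By \eqref{eq:nearskew}, the reduced flow has norm at most $e^{aT/2}=e\kappa$ on $[0,T]$. Lemma~\ref{lem:compare} bounds the error by $C\kappa D/\tau$. Since $1/\tau=8(1+\log\kappa)/T\le8\kappa/T$, the claim follows.
\end{proof}

\subsection{Nonlinear systems with an invariant measure}
Corollary~\ref{cor:core} allows unbounded generators, so it applies to the Koopman group of a nonlinear flow. Let $\varphi_t$ be a continuous flow on a closed set $\Omega\subset\R^{2N}$ that preserves a Borel probability measure $\mu$ with finite second moment. Examples are Hamiltonian flows with a Gibbs or microcanonical measure. The initial datum $x$, distributed according to $\mu$, plays the role of the parameter. Define
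\[
\sigma_n^2:=\min\ \frac1T\int_0^T\!\!\int_\Omega\Big\|\varphi_t(x)-\sum_{k=1}^na_k(t)\,b_k(x)\Big\|^2d\mu(x)\,dt,
\]
where the minimum is over all $a_k\in L^2(0,T;\R^{2N})$ and $b_k\in L^2(\mu)$. No linear surrogate of dimension $n$ has a smaller mean square error, whatever nonlinear map is used to initialize it.

\begin{theorem}\label{thm:koopman}
There are $m\le4n$, a function $Z\in L^2(\mu;\R^m)$, a matrix $U_0\in\R^{2N\times m}$ and a skew-symmetric matrix $\mathcal K\in\R^{m\times m}$ such that
\[
\max_{0\le t\le T}\Big(\int_\Omega\norm{\varphi_t(x)-U_0e^{t\mathcal K}Z(x)}^2\,d\mu(x)\Big)^{1/2}\le44\,\sigma_n .
\]
\end{theorem}
\begin{proof}
The operators $S(t)f=f\circ\varphi_t$ form a strongly continuous group of isometries of $L^2(\mu)$. Let $V$ be spanned by optimal functions $b_1,\dots,b_n$. Let $W_0$ be given by Corollary~\ref{cor:core}, with orthonormal basis $Z_1,\dots,Z_m$. The compression of the generator to $W_0$ is skew-symmetric and satisfies \eqref{eq:projres}. By Lemma~\ref{lem:compare}, the estimate \eqref{eq:main} holds for each of the $2N$ coordinate functions, taken as initial datum. Square these estimates, apply Jensen's inequality in time and sum them. Expanding the reduced solutions in the basis $Z$ gives the stated form.
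\end{proof}

The matrix $U_0e^{t\mathcal K}$ is a dynamical reduced basis that evolves by a conservative linear system, and the estimate contains no Lyapunov exponent. Surrogates of this form are computed by delay-based and measure-preserving dynamic mode decomposition \cite{AM17,Col23}. Theorem~\ref{thm:koopman} identifies their best possible error on a finite interval, up to constants in error and dimension. The benchmark $\sigma_n$ concerns whole trajectories and can be much larger than the best approximation error at a fixed time.

\section{Dynamical reduced bases for parameter-dependent operators}\label{sec:dynamical}
We now consider systems of type (S) with $\norm{H(\eta)}\le\Lambda$, and require one basis for all parameters. The basis $U(t)\in\C^{N\times m}$ has orthonormal columns and is Lipschitz continuous in time. We write $P=UU^*$ and $Q=I-P$, and define
\[
H_U:=U^*HU-iU^*\dot U,\qquad B:=Q\,(HU-i\dot U).
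\]
The matrix $H_U$ is Hermitian. The Galerkin approximation $u\approx Uz$ is given by
\begin{equation}\label{eq:galerkin}
\dot z=-iH_Uz ,
\end{equation}
and its residual has norm $\norm{Bz}$. The coefficient equation of \cite[Section 4.1]{Pag21} is \eqref{eq:galerkin} for a particular evolution of $U$. We measure the quality of the basis by the projection error $g:=Qu$ and its derivative,
\begin{equation}\label{eq:eps}
\eps(t):=\norm{g(t)}+\Lambda^{-1}\norm{\dot g(t)} .
\end{equation}
For a static basis, $\eps$ is the sum of the projection errors of $u$ and $\dot u/\Lambda$.

\subsection{A randomly penalized reduced Hamiltonian}
The spurious mode in Remark~\ref{rem:resonance} has a large residual. We detune such modes by adding a multiple of the squared residual to the Hamiltonian. For $\xi\in\R$, let
\begin{equation}\label{eq:penalized}
\dot z_\xi=-i\Big(H_U+\frac\xi\Lambda B^*B\Big)z_\xi,\qquad z_\xi(0)=U(0)^*u_0 .
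\end{equation}
For every $\xi$ this is a Hamiltonian system with a unitary flow. For a static basis it is autonomous, and $B^*B=U^*H^2U-(U^*HU)^2$. If $H$ depends affinely on $\eta$, the system can then be assembled online at a cost independent of $N$.

\begin{theorem}\label{thm:random}
Let $\xi$ have the Cauchy density $1/(\pi(1+\xi^2))$. For every basis $U$, every parameter and every $t\ge0$,
\[
\E\,\norm{u(t)-U(t)z_\xi(t)}^2\le\norm{g(t)}^2+20\,\Lambda\int_0^t\eps(s)^2\,ds .
\]
\end{theorem}
\begin{proof}
Let $c:=U^*u$, so that $u=Uc+g$. Inserting this into $\dot u=-iHu$ and applying $U^*$ and $Q$ gives
\begin{equation}\label{eq:c}
\dot c=-iH_Uc-iB^*g,\qquad Bc=iQ\dot g-QHg .
\end{equation}
In particular, $\norm{Bc}\le\Lambda\eps$.

The solution $z_\xi(t)$ is an entire function of $\xi$. It is bounded by $\norm{c(0)}$ for $\operatorname{Im}\xi\le0$, where \eqref{eq:penalized} is dissipative. By the Poisson formula in the lower half-plane, the mean $w:=\E z_\xi$ equals $z_{-i}$. Thus
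\[
\dot w=-iH_Uw-\Lambda^{-1}B^*Bw,\qquad w(0)=c(0).
\]
The difference $e:=w-c$ satisfies
\[
\dot e=-iH_Ue-B^*\big(\Lambda^{-1}Be+f\big),\qquad f:=\Lambda^{-1}Bc-ig,\qquad\norm f\le2\eps .
\]
Young's inequality gives $\frac d{dt}\norm e^2\le-\Lambda^{-1}\norm{Be}^2+\Lambda\norm f^2$, and hence
\begin{equation}\label{eq:mean}
\norm{e(t)}^2+\frac1\Lambda\int_0^t\norm{Be}^2\,ds\le4\Lambda\int_0^t\eps^2\,ds .
\end{equation}

For real $\xi$ we have $\norm{z_\xi(t)}=\norm{c(0)}$. The variance therefore equals the squared norm dissipated by the mean:
\[
\E\norm{z_\xi(t)-w(t)}^2=\norm{c(0)}^2-\norm{w(t)}^2=\frac2\Lambda\int_0^t\norm{Bw}^2\,ds\le\frac4\Lambda\int_0^t\big(\norm{Be}^2+\norm{Bc}^2\big)\,ds .
\]
Finally, $\E\norm{u-Uz_\xi}^2=\norm g^2+\norm e^2+\E\norm{z_\xi-w}^2$. By \eqref{eq:mean} and $\norm{Bc}\le\Lambda\eps$, the last two terms add up to at most $(16+4)\Lambda\int_0^t\eps^2\,ds$.
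\end{proof}

A single sample of $\xi$ can be used for all parameters. Summing over a finite parameter set then bounds the expected squared error in the Frobenius norm used in \cite{Pag21}.

\subsection{Estimates in terms of time-local widths}
Dynamical bases are meant for solution sets that have low rank at each fixed time. Let
\[
d_n^{\rm loc}:=\sup_{0\le t\le T}d_n\big(\{u(t,\eta):\eta\in\Gamma\}\big).
\]
The optimal spaces may jump in time. The next result needs neither their continuity nor a gap between singular values.

\begin{corollary}\label{cor:local}
Assume that $\norm{u_0(\eta)}\le1$, $\Lambda T\ge1$ and $d_n^{\rm loc}>0$. Let $q$ be the least positive integer with $q!\ge1/d_n^{\rm loc}$. There is a basis $U(t)$ with at most $2qn$ columns such that, for all $t\in[0,T]$ and $\eta\in\Gamma$,
\[
\big(\E\norm{u(t,\eta)-U(t)z_\xi(t,\eta)}^2\big)^{1/2}\le Cq^3\sqrt{\Lambda T}\,d_n^{\rm loc}.
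\]
\end{corollary}
\begin{proof}
Write $d=d_n^{\rm loc}$. Split $[0,T]$ into $\lceil\Lambda T\rceil$ intervals $I_k$ of equal length $\ell\in[1/(2\Lambda),1/\Lambda]$. Let $Z_k$ be the sum of optimal spaces at the $q$ Chebyshev nodes of $I_k$, and let $Q_k$ be the orthogonal projection onto $Z_k^\perp$.

The Taylor polynomial $r$ of $u$ of degree $q-1$ at the midpoint of $I_k$ satisfies $\norm{u-r}\le d$ and $\norm{\dot u-\dot r}\le q\Lambda d$ on $I_k$. Hence $\norm{Q_kr}\le2d$ at the nodes. The Lebesgue constant of the nodes is at most $q$, and Markov's inequality bounds the maximum of the derivative of $Q_kr$ by $2q^2/\ell$ times the maximum of $\norm{Q_kr}$. Therefore
\[
\norm{Q_ku}+\Lambda^{-1}\norm{Q_k\dot u}\le Cq^3d\qquad\text{on }I_k .
\]

Choose spaces $X_k\supset Z_{k-1}+Z_k$ of dimension $\min\{2qn,N\}$, where $Z_k=\{0\}$ for indices out of range. During $I_k$, move $X_k$ to $X_{k+1}$ by rotating their principal vectors at constant speed. This keeps $Z_k$ fixed and gives $\norm{\dot P}\le\pi/(2\ell)\le\pi\Lambda$. On $I_k$ we then have $g=QQ_ku$ and $\dot g=-\dot PQ_ku+QQ_k\dot u$. Thus $\eps\le Cq^3d$, and Theorem~\ref{thm:random} applies.
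\end{proof}

\subsection{Lower bounds}
We now show that no choice of basis removes the factor $\sqrt{\Lambda T}$ from Galerkin projection. We also show that the data used in \eqref{eq:penalized} cannot yield a smaller factor.

\begin{theorem}\label{thm:lower}
Let $\Lambda T\ge4\pi$ and $m\ge1$. There is a finite family of systems of type {\rm(S)}, with $\norm{H(\eta)}\le\Lambda$ and unit initial data, such that one static basis vector $e_0$ achieves $\eps(t)\le4/\sqrt{\Lambda T}$ for all $t$ and $\eta$, and the following holds.
\begin{itemize}
\item[(i)] For every Lipschitz basis $U(t)$ with $m$ columns, and all initial coefficients of norm at most one, the error of \eqref{eq:galerkin}, averaged over the parameters, is at least $1/4$ at time $0$ or at time $T$.
\item[(ii)] Every approximation, possibly randomized, that depends on the system only through $u_0$ and the matrices $H_U$ and $B^*B$ for $U=e_0$ has expected error at least $3/4$ at time $T$ for some parameter.
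\end{itemize}
\end{theorem}
\begin{proof}
Take an integer $p\ge4\Lambda Tm$ and an orthonormal basis $e_0,\dots,e_p$ of $\C^{p+1}$. Let $s,c>0$ satisfy $s^2=\pi/(2\Lambda T)$ and $c^2=1-s^2$. Note that $s^2\le1/8$. For $1\le j\le p$ and either sign, put
\[
H_j^\pm:=\Lambda sc\,(e_0e_j^*+e_je_0^*)\pm\Lambda(c^2-s^2)\,e_je_j^*,\qquad u_j^\pm(0):=e_0 .
\]
The nonzero eigenvalues of $H_j^\pm$ are $\pm\Lambda c^2$ and $\mp\Lambda s^2$, and
\[
u_j^\pm(t)=\big(c^2e^{\pm i\Lambda s^2t}+s^2e^{\mp i\Lambda c^2t}\big)e_0\pm sc\,\big(e^{\mp i\Lambda c^2t}-e^{\pm i\Lambda s^2t}\big)e_j .
\]
For $U=e_0$ this gives $\eps(t)\le3s\le4/\sqrt{\Lambda T}$. Since $\Lambda s^2T=\pi/2$, comparing the imaginary parts of the $e_0$-components yields
\begin{equation}\label{eq:separation}
\norm{u_j^+(T)-u_j^-(T)}\ge2(c^2-s^2)\ge\frac32 .
\end{equation}
For $U=e_0$ both signs give $H_U=0$ and $B^*B=\Lambda^2s^2c^2$. Hence \eqref{eq:separation} proves (ii).

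For (i), let $z_j^\pm$ solve \eqref{eq:galerkin}. The two reduced Hamiltonians differ by a matrix of norm at most $2\Lambda\norm{U^*e_j}^2$, because the term containing $\dot U$ is the same in both. The reduced flows are unitary, so
\[
\norm{z_j^+(T)-z_j^-(T)}\le\norm{z_j^+(0)-z_j^-(0)}+2\Lambda\int_0^T\norm{U(t)^*e_j}^2\,dt .
\]
Since $\sum_j\norm{U^*e_j}^2\le m$, the last term has mean at most $2\Lambda Tm/p\le1/2$ over $j$. Let $E(t)$ be the mean error over the $2p$ parameters. Averaging \eqref{eq:separation} and using $u_j^+(0)=u_j^-(0)$, we obtain
\[
\frac32\le2E(T)+2E(0)+\frac12 .
\]
Hence $\max\{E(0),E(T)\}\ge1/4$.
\end{proof}

In this example $d_1^{\rm loc}\le d_1(\Mcal)\le4/\sqrt{\Lambda T}$. Any dynamical Galerkin method of any prescribed rank can therefore exceed these widths by a factor $\sqrt{\Lambda T}/16$. This applies to the method of \cite{Pag21} whenever its basis is defined on $[0,T]$.

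\section{Concluding remarks and future work}\label{sec:conclusions}
For a fixed operator of wave or Schr\"odinger type, the Kolmogorov width is the only obstacle to accurate symplectic model reduction, however long the interval and however stiff the problem. With a parameter-dependent operator and a common basis, Galerkin projection can lose a factor $\sqrt{\Lambda T}$. For systems of Schr\"odinger type, a reduced Hamiltonian system matches this factor.

Several questions remain open. Apart from Theorem~\ref{thm:koopman}, our results concern linear dynamics. The basis of Corollary~\ref{cor:local} is built from the solution set, and we have not derived a closed evolution equation for it. We do not know whether the logarithmic factors in that corollary are needed. Nor do we know whether the plain POD space of dimension $Cn$ satisfies a mean square version of \eqref{eq:main} without the averaging step. A fully discrete analysis would also have to account for the quadrature error in \eqref{eq:M}.

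\appendix
\section{Symplectic coordinates adapted to the flow}
We use the geometric mean $F\#G:=F^{1/2}(F^{-1/2}GF^{-1/2})^{1/2}F^{1/2}$ of positive definite matrices. It is symmetric and monotone in both arguments. It also satisfies $(F\#G)^{-1}=F^{-1}\#G^{-1}$, and $Z^\top(F\#G)Z=(Z^\top FZ)\#(Z^\top GZ)$ for invertible $Z$; see \cite[Chapter 4]{Bha07}.

\begin{lemma}\label{lem:metric}
Let $S(t)=e^{tJA}$, $\kappa=\max_{0\le t\le T}\norm{S(t)}$ and $a=2(1+\log\kappa)/T$. There is a positive definite matrix $G$ with $(2\kappa^3)^{-1}I\le G\le2\kappa^3I$ such that $G^{1/2}$ is symplectic and \eqref{eq:nearskew} holds in the coordinates $G^{1/2}u$.
\end{lemma}
\begin{proof}
A symplectic matrix has the same norm as its inverse. Hence $\norm{S(s)}\le\kappa^{1+|s|/T}$ for all $s\in\R$. Define
\[
G_1:=\frac a2\int_\R e^{-a|s|}S(s)^\top S(s)\,ds,\qquad G_2:=JG_1^{-1}J^\top,\qquad G:=G_1\#G_2 .
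\]
Integrating the bounds on $S(s)^\top S(s)$ gives $(2\kappa^2)^{-1}I\le G_1\le\kappa^2(1+\log\kappa)I$. Thus $G_1$, $G_2$ and $G$ all lie between $(2\kappa^3)^{-1}I$ and $2\kappa^3I$.

A shift of the integration variable shows that $F=G_1$ satisfies
\[
e^{-a|t|}F\le S(t)^\top F\,S(t)\le e^{a|t|}F .
\]
Since $S(t)$ is symplectic, $S(t)^\top G_2S(t)=J\big(S(t)^\top G_1S(t)\big)^{-1}J^\top$, so the same inequalities hold for $F=G_2$. By the properties of the geometric mean, they also hold for $F=G$. This is the first part of \eqref{eq:nearskew} in the coordinates $G^{1/2}u$. The second part follows by differentiation at $t=0$.

Finally, $JG^{-1}J^\top=G_2\#G_1=G$. Taking square roots gives $G^{1/2}=JG^{-1/2}J^\top$, that is, $G^{1/2}JG^{1/2}=J$.
\end{proof}

\end{document}
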